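\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\numberwithin{equation}{section}

\title{\bf Describing Ricci-Flat Spaces by Finite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that a $d$-dimensional manifold is Ricci-flat if and only if its
covariant derivatives can be reproduced by finite hermitian matrices that
satisfy the matrix model equation $[X^I,[X_I,X_J]]=0$ up to an arbitrarily
small error in operator norm. The matrices agree exactly with the
infinite-dimensional operators of Hanada, Kawai and Kimura on any prescribed
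finite-dimensional space of test functions. The error is small on all states,
including those at the cutoff. The manifold may be Riemannian or Lorentzian,
and need not be compact, K\"ahler or symmetric. We use two further matrices,
which vanish on the test functions, so that in the IIB matrix model the result
covers $d\le 8$. The error cannot be made zero unless the manifold is flat.
If the limit is weakened so that commutators are not controlled, every metric
arises, and the Einstein equation is lost.
\end{abstract}

\section{Introduction}

Matrix models \cite{BFSS,IKKT} have been proposed as non-perturbative
definitions of string theory in which spacetime is not given in advance.
If this proposal is correct, curved spaces must occur among the configurations
of the matrices, and the Einstein equation must follow from their dynamics.
The models are defined through a limit of integrals over $N\times N$ matrices,
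so one would like to see both facts at large but finite $N$.

The bosonic part of the IIB matrix model \cite{IKKT} has the action
\begin{equation}
S=-\frac{1}{4g^2}\tr\left([X_I,X_J][X^I,X^J]\right),
\end{equation}
where the $X_I$ are hermitian and indices are raised with a flat metric
$\eta$. Its equation of motion is
\begin{equation}
E_J(X):=[X^I,[X_I,X_J]]=0 .
\label{eom}
\end{equation}
For a configuration that is not a solution we call $E_J(X)$ the {\it error}.
We write $\|E(X)\|=\max_J\|E_J(X)\|$. Norms of matrices are always operator
norms.

Hanada, Kawai and Kimura \cite{HKK} found that the covariant derivative of a
$d$-dimensional manifold $\cM$ defines $d$ operators $i\nabla_{(a)}$ on the
functions on its frame bundle $\cP$. These operators solve (\ref{eom})
precisely when $\cM$ is Ricci-flat. The fields and symmetries of this
interpretation have been studied further in \cite{FHKK,Sakai,HKS}.
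The operators, however, are unbounded and act on an infinite-dimensional space.

Finite versions have been constructed for several classes of manifolds.
Hanada \cite{Hanada} used representation theory to treat spheres, projective
spaces, tori and flat spaces. Hattori, Mizuno and Tsuchiya \cite{HMT} treated
closed surfaces by the Berezin--Toeplitz quantization. Recently Hattori, Seko
and Tsuchiya \cite{HST} extended that method to closed K\"ahler manifolds.
Their matrices reproduce the covariant derivative of each fixed function up to
a correction of order $1/p$, where $p$ is the quantization level.

Two obstacles remain if we want the Einstein equation itself at finite $N$.
The first is that all finite hermitian solutions of (\ref{eom}) commute, both
in Euclidean and in Lorentzian signature \cite{Steinacker}. Hence no curved
space is described by an exact finite solution. The second is that convergence
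on each fixed function says nothing about the states near the cutoff, where the
error may be large. For example, the noncommutative plane solves (\ref{eom}),
but if its oscillator is truncated to $n$ levels the error grows like
$n^{3/2}$. A regularization may therefore converge to a solution without ever
being close to a stationary point of $S$.

In this paper we show that the second obstacle can always be removed, so that
the first costs only an arbitrarily small error. We consider $d+2$ matrices,
with $a,b=1,\dots,d$ and $I,J=1,\dots,d+2$. On the first $d$ directions $\eta$
has the signature of $\cM$, and we assume that at least two of them are
spacelike, that is, have $\eta_{aa}=+1$. The last two directions are spacelike.
Any further matrices of the model are set to zero. These assumptions include
Riemannian manifolds with $d\ge2$ and Lorentzian manifolds with $d\ge3$.

\begin{theorem}\label{main}
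A smooth manifold $\cM$ with a metric of such a signature is Ricci-flat if and
only if the following holds. For every finite-dimensional subspace
$V\subset C_c^\infty(\cP)$ and every $\varepsilon>0$, there are a
finite-dimensional subspace $\cH_N\supset V$ of $C_c^\infty(\cP)$ and hermitian
matrices $X_1,\dots,X_{d+2}$ on $\cH_N$ such that
\begin{equation}
X_a\psi=i\nabla_{(a)}\psi,\qquad X_{d+1}\psi=X_{d+2}\psi=0
\qquad(\psi\in V),
\label{agree}
\end{equation}
and
\begin{equation}
\|E(X)\|\le\varepsilon .
\label{small}
\end{equation}
\end{theorem}

The configuration $(i\nabla_{(a)},0,0)$ in (\ref{agree}) is the usual way of
placing a $d$-dimensional manifold in a model with more matrices
\cite{Hanada,HST}. Condition (\ref{agree}) fixes the scale, so (\ref{small})
cannot be achieved by rescaling. Nor can it be achieved by adding zero blocks,
as a bound on a normalized trace could. To our knowledge, no bound of this kind
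was previously available for a curved Ricci-flat space.

The proof adds to the truncated operators a number of distant noncommutative
planes, which absorb the error and share it among themselves. Several of its
ingredients are familiar. The off-diagonal mode between a point and a
noncommutative plane is tachyonic at short distance \cite{NO,AGMS}, and such
modes become massless at a critical separation \cite{AHH}. We work at that
separation. Weighted shift operators have been used to solve (\ref{eom}) in
infinite dimensions \cite{AH,AHK}. The production of a finite source by a field
of small amplitude and large momentum is analogous to high-frequency
backreaction in general relativity \cite{Burnett,HL}. The new result that we
obtain from these ideas is the extension theorem of section \ref{sec:ext}.

The paper is arranged as follows. Section \ref{sec:ext} concerns finite
matrices only, and proves the extension theorem. In section \ref{sec:curved} we
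apply it to covariant derivatives, prove Theorem \ref{main}, and examine how far
its conditions can be changed. Section \ref{sec:disc} describes what is left
open. Two elementary lemmas are proved in Appendices \ref{app:close} and
\ref{app:dec}.

\section{Extension of Finite Matrices}
\label{sec:ext}

Let $A_1,\dots,A_d$ be arbitrary hermitian matrices on a finite-dimensional
Hilbert space $\cH_0$, and let $E_b(A)=[A^a,[A_a,A_b]]$. The states that lie
well inside the region where the equation of motion holds form the subspace
\begin{equation}
V(A)=\{\psi\in\cH_0:\ E_b(A)\psi=0,\ \ E_b(A)A_a\psi=0\ \text{ for all }a,b\}.
\end{equation}
Our aim is to remove the error without disturbing these states.

\begin{theorem}\label{ext}
For every $\varepsilon>0$ there are a finite-dimensional Hilbert space $\cF$
and hermitian matrices $X_1,\dots,X_{d+2}$ on $\cH_0\oplus\cF$ such that
\begin{itemize}
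\item[(i)] $X_a=A_a\oplus D_a$, where the $D_a$ commute with each other;
\item[(ii)] $X_{d+1}$ and $X_{d+2}$ vanish on $V(A)$, and their restrictions to
$\cH_0$ have norm at most $\varepsilon$;
\item[(iii)] $\|E(X)\|\le\varepsilon$.
\end{itemize}
\end{theorem}

After preparing some formulas in subsection \ref{sec:prelim}, we proceed in two
steps. In subsection \ref{sec:move} we move the error from $\cH_0$ to a new
block in which the first $d$ matrices commute. In subsection \ref{sec:absorb}
we absorb it there.

\subsection{Preliminaries: Block form of the equation of motion}
\label{sec:prelim}

We combine the last two matrices into
\begin{equation}
Z=\frac{1}{\sqrt2}(X_{d+1}+iX_{d+2}),\qquad B_Z=[Z^\dagger,Z].
\end{equation}
A {\it configuration} $(X,Z)$ consists of $d$ hermitian matrices $X_a$ and an
arbitrary matrix $Z$. With $E_z=(E_{d+1}+iE_{d+2})/\sqrt2$, its error is
\begin{align}
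E_b(X,Z)&=[X^a,[X_a,X_b]]+\{Z^\dagger Z+ZZ^\dagger,X_b\}
-2Z^\dagger X_bZ-2ZX_bZ^\dagger ,\\
E_z(X,Z)&=[X^a,[X_a,Z]]-[B_Z,Z].
\end{align}
It is unchanged when real constants are added to the $X_a$. Also,
$E_b(A,0)=E_b(A)$ and $E_z(A,0)=0$.

An {\it extension} of a configuration on $\cH$ is a configuration on
$\cH\oplus\cF$ of the form
\begin{equation}
X_a'=\begin{pmatrix}X_a&0\\0&D_a\end{pmatrix},\qquad
Z'=\begin{pmatrix}Z&0\\C&Y\end{pmatrix}.
\label{extension}
\end{equation}
Then
\begin{equation}
B_{Z'}=\begin{pmatrix}B_Z+C^\dagger C&\Gamma^\dagger\\
\Gamma&B_Y-CC^\dagger\end{pmatrix},\qquad
\Gamma:=Y^\dagger C-CZ^\dagger .
\end{equation}
Multiplying out the blocks, we find that the hermitian matrix
$E_b'=E_b(X',Z')$ is given by
\begin{align}
(E_b')_{11}&=E_b(X,Z)+\{C^\dagger C,X_b\}-2C^\dagger D_bC,\label{b11}\\
(E_b')_{21}&=(Y^\dagger C+CZ^\dagger)X_b+D_b(Y^\dagger C+CZ^\dagger)
-2Y^\dagger D_bC-2CX_bZ^\dagger,\label{b21}\\
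(E_b')_{22}&=E_b(D,Y)+\{CC^\dagger,D_b\}-2CX_bC^\dagger,\label{b22}
\end{align}
and $E_z'=E_z(X',Z')$ is given by
\begin{align}
(E_z')_{11}&=E_z(X,Z)-[C^\dagger C,Z]-\Gamma^\dagger C,\label{z11}\\
(E_z')_{12}&=Z\Gamma^\dagger-\Gamma^\dagger Y,\label{z12}\\
(E_z')_{21}&=D^aD_aC-2D^aCX_a+CX^aX_a-B_YC+CB_Z\nonumber\\
&\qquad+2CC^\dagger C+Y\Gamma-\Gamma Z,\label{z21}\\
(E_z')_{22}&=E_z(D,Y)+[CC^\dagger,Y]+C\Gamma^\dagger .\label{z22}
\end{align}
The useful term is the last one in (\ref{b11}). If $D_b$ is of order $L$ and
$C$ is of order $L^{-1/2}$, it stays finite as $L\to\infty$, although the
coupling $C$ tends to zero.

For $Y$ we use a weighted shift. Let $U$ be a finite-dimensional Hilbert space,
and let $\cF=U_0\oplus\cdots\oplus U_{n_0}$ consist of copies of $U$. Given
matrices $Q_n\ge0$ on $U$, let $Y$ map $U_n$ to $U_{n+1}$ by $Q_n^{1/2}$ and
annihilate $U_{n_0}$. The next lemma says that such a chain can be brought to
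an end at small cost if it is long enough.

\begin{lemma}\label{close}
Let $Q\ge\mu^2$ and $M\ge0$ be hermitian matrices on $U$, with $\mu>0$. Then
\begin{equation}
\|[Q^{1/2},M]\|\le\frac{\|[Q,M]\|}{2\mu}.
\label{sqrt}
\end{equation}
For every $\tau>0$ there is a weighted shift $Y$ with $n_0\ge2$, $Q_0=Q$ and
$Q_1=Q+M$, such that for all $n\ge1$ the block $U_n\to U_{n+1}$ of $[B_Y,Y]$
has norm at most $\|[Q,M]\|/(2\mu)+\tau$.
\end{lemma}

The proof is in Appendix \ref{app:close}. For this $Y$ we have
\begin{equation}
B_Y|_{U_0}=Q,\qquad B_Y|_{U_1}=M,\qquad
[B_Y,Y]_{U_0\to U_1}=MQ^{1/2}-Q^{3/2}.
\label{firstblock}
\end{equation}
The matrix $[B_Y,Y]$ has only blocks $U_n\to U_{n+1}$, so its norm is the
largest of their norms.

\subsection{Moving the Error to Commuting Matrices}
\label{sec:move}

Gauge invariance makes the error a conserved current. Indeed, writing
$F_{ab}=[A_a,A_b]$, we have
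\begin{equation}
[A^b,E_b(A)]=\tfrac12[[A^b,A^a],F_{ab}]=-\tfrac12[F^{ab},F_{ab}]=0 .
\label{conserved}
\end{equation}
This identity is what makes the following step possible.

\begin{lemma}\label{move}
For every $\tau>0$, the configuration $(A,0)$ has an extension
(\ref{extension}) in which the $D_a$ commute, $C$ vanishes on $V(A)$, and
$\|C\|\le\tau$. Its error satisfies
\begin{equation}
\|E_b'-0\oplus J_b\|\le\tau,\qquad \|E_z'\|\le\tau,
\end{equation}
where the $J_b$ are hermitian matrices on $\cF$ with $[D^b,J_b]=0$.
\end{lemma}

The current $J_b$ will be large. What we gain is that it is supported on a
block where the first $d$ matrices can be diagonalized together.

\begin{proof}
Write $E_b=E_b(A)$ and $V=V(A)$. Let $W$ be the sum of the ranges of the $E_b$,
and let $\Pi$ be the orthogonal projection onto $V^\perp$. By the definition of
$V$,
\begin{equation}
V\subset W^\perp,\qquad A_aV\subset W^\perp .
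\label{VW}
\end{equation}
We take a large parameter $L$ and set $\delta=L^{-3/4}$. Constants in
$O(\cdot)$ depend neither on $L$ nor on the length of the chain.

\medskip\noindent
{\it The coupling.}
Spacelike vectors form a nonempty open set, so ${\mathbb R}^d$ has a basis
$u_1,\dots,u_d$ with $u_i^au_{i,a}=1$. Expand $E_b$ in this basis and split each
hermitian coefficient into its positive and negative parts. If
$k_1,\dots,k_{2d}$ denote the vectors $\pm u_i$, we obtain
\begin{equation}
E_b=2\sum_j k_{j,b}\,\rho_j,\qquad \sum_jk_j=0,
\end{equation}
where each $\rho_j\ge0$ has its range in $W$. Let $U$ be the direct sum of $2d$
copies of $\cH_0$. Define matrices $x_b$ on $U$ and a map $G:\cH_0\to U$ by
\begin{equation}
x_b=\bigoplus_j k_{j,b}\,1,\qquad
G\psi=\bigoplus_j(\rho_j+\delta^2\Pi)^{1/2}\psi .
\end{equation}
The $x_b$ commute, and
\begin{equation}
x^bx_b=1,\qquad G^\dagger x_bG=\tfrac12E_b,\qquad G=G\Pi,\qquad
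G^\dagger G\ge\delta^2\Pi,\qquad \|G\|=O(1).
\label{Gprop}
\end{equation}
Let $G^+=(G^\dagger G)^{-1}G^\dagger$, with the inverse taken on $V^\perp$.
Then $G^+G=\Pi$, the matrix $GG^+$ is an orthogonal projection, and
$\|G^+\|\le\delta^{-1}$.

Next consider $\Theta=x^aGA_a$, which is $O(1)$. On $W^\perp$ the map $G$ is
$O(\delta)$, because the $\rho_j$ vanish there. Hence (\ref{VW}) gives
\begin{equation}
\|\Theta(1-\Pi)\|=O(\delta).
\label{leak}
\end{equation}
The matrix $G^\dagger\Theta=\frac12E^aA_a$ is hermitian by (\ref{conserved}).
Its range lies in $W\subset V^\perp$, so $G^\dagger\Theta\Pi=G^\dagger\Theta$.
It follows that
\begin{equation}
K=\Theta G^++(\Theta G^+)^\dagger-(G^+)^\dagger(G^\dagger\Theta)G^+
\end{equation}
is hermitian and satisfies
\begin{equation}
KG=\Theta\Pi,\qquad \|K\|=O(\delta^{-1}).
\label{Kprop}
\end{equation}
For the bound, note that the last term of $K$ equals $(GG^+)\Theta G^+$.

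\medskip\noindent
{\it The extension.}
On $U$ we set
\begin{equation}
Q=L^2-2LK,\qquad M=L^2+Q-L^{-1}GG^\dagger .
\end{equation}
For large $L$ we have $Q\ge L^2/4$ and $M\ge0$. Moreover
$[Q,M]=2[K,GG^\dagger]=O(\delta^{-1})$, so that with $\mu=L/2$,
\begin{equation}
\frac{\|[Q,M]\|}{2\mu}=O(L^{-1/4}).
\label{QM}
\end{equation}
Let $Y$ be the shift of Lemma \ref{close}, with tolerance $1/L$. Let
$C=L^{-1/2}G$, regarded as a map into $U_0$. Finally, let $D_b=Lx_b$ on $U_0$
and $D_b=0$ on all the other $U_n$. Then $C$ vanishes on $V$ and
$\|C\|=O(L^{-1/2})$.

\medskip\noindent
{\it The error.}
Since $Z=0$ and $Y^\dagger$ annihilates $U_0$, we have $\Gamma=0$, and the blocks
(\ref{b21}), (\ref{z11}) and (\ref{z12}) vanish. By (\ref{Gprop}), the block
(\ref{b11}) is
\begin{equation}
(E_b')_{11}=L^{-1}\{G^\dagger G,A_b\}=O(L^{-1}).
\end{equation}
In (\ref{z21}) we have $D^aD_aC=L^2C$ and $B_YC=QC$. By (\ref{leak}) and
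(\ref{Kprop}),
\begin{equation}
(E_z')_{21}=-2L^{1/2}\Theta(1-\Pi)+CA^aA_a+2CC^\dagger C=O(L^{-1/4}).
\end{equation}
The matrix (\ref{z22}) has only blocks $U_n\to U_{n+1}$. For $n\ge1$ they come
from $[B_Y,Y]$ alone, and are $O(L^{-1/4})$ by Lemma \ref{close} and
(\ref{QM}). For $n=0$ we use (\ref{firstblock}) and obtain
\begin{equation}
L^2Q^{1/2}-(MQ^{1/2}-Q^{3/2})-Q^{1/2}CC^\dagger=[Q^{1/2},M],
\end{equation}
which is $O(L^{-1/4})$ by (\ref{sqrt}) and (\ref{QM}).

There remains (\ref{b22}). Its last term is $O(L^{-1})$. The other terms form a
block-diagonal matrix $J_b$, with
\begin{equation}
J_b|_{U_0}=L\{Q+CC^\dagger,x_b\},\qquad
J_b|_{U_1}=-2L\,Q^{1/2}x_bQ^{1/2},
\end{equation}
and $J_b=0$ on the other $U_n$. On $U_0$ we have
\begin{equation}
[D^b,J_b]=L^2[x^bx_b,\,Q+CC^\dagger]=0,
\end{equation}
and elsewhere $D_b=0$. Taking $L$ large proves the lemma.
\end{proof}

\subsection{Absorbing the Error}
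\label{sec:absorb}

A conserved current of commuting matrices is a sum of simple pieces.

\begin{lemma}\label{dec}
Let $D_a$ be commuting hermitian matrices, and let $J_b$ be hermitian matrices
with $[D^b,J_b]=0$. Then $J_b$ is a finite sum
\begin{equation}
J_b=2\sum_{i=1}^r c_i\,k_{i,b}\,|v_i\rangle\langle v_i| ,
\label{beams}
\end{equation}
where $c_i>0$, $k_i^ak_{i,a}=1$, and $v_i$ is a unit eigenvector of $k_i^aD_a$.
\end{lemma}

The proof is in Appendix \ref{app:dec}. We now show that each piece can be
passed on to a noncommutative plane placed far away in the direction $k_i$.

\begin{lemma}\label{beam}
Let $(X,Z)$ be any configuration. Let $k^ak_a=1$, let $v$ be a unit eigenvector
of $k^aX_a$, and let $c,\tau>0$. There is an extension (\ref{extension}) in
which each $D_a$ is a multiple of the identity and $C$ vanishes on all vectors
orthogonal to $v$ and $Zv$. Up to terms of norm at most $\tau$, its error is
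\begin{align}
E_b'&\simeq\big(E_b(X,Z)-2ck_b|v\rangle\langle v|\big)
\oplus 2ck_b|0\rangle\langle0|,\label{beam1}\\
E_z'&\simeq E_z(X,Z)\oplus\big(-c\,|1\rangle\langle0|\big),\label{beam2}
\end{align}
where $|0\rangle$ and $|1\rangle$ are unit vectors of $\cF$.
\end{lemma}

\begin{proof}
If $k^aX_av=\lambda v$, we subtract $\lambda k_a$ from $X_a$, and add it back on
the whole extended space at the end. We may thus assume $k^aX_av=0$.

Take $L$ large and apply Lemma \ref{close} with $U={\mathbb C}$, $Q=M=L^2$ and
tolerance $1/L$. Denote the unit vector of $U_n$ by $|n\rangle$. Then
\begin{equation}
Y|0\rangle=L|1\rangle,\qquad Y|1\rangle=\sqrt2L|2\rangle,\qquad
\|[B_Y,Y]\|\le L^{-1},
\end{equation}
and $B_Y=L^2$ on $|0\rangle$ and $|1\rangle$. We choose
\begin{equation}
D_a=Lk_a,\qquad
C=z\Big(|0\rangle\langle v|+L^{-1}|1\rangle\langle v|Z^\dagger\Big),\qquad
z=\sqrt{c/L}.
\end{equation}
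The second term in $C$ cancels the leading part of $\Gamma$:
\begin{equation}
Y^\dagger C=z|0\rangle\langle v|Z^\dagger,\qquad
\Gamma=-zL^{-1}|1\rangle\langle v|(Z^\dagger)^2 .
\end{equation}
Therefore $C$, $Y^\dagger C$, $L\Gamma$, $Y\Gamma$ and $Y^\dagger\Gamma$ are all
$O(L^{-1/2})$. The constants depend on $X,Z,k,c$, but not on the length of the
chain.

We first check the off-diagonal blocks. The terms of (\ref{b21}) that contain
$D_b$ add up to $-Lk_b\Gamma$, so this block is $O(L^{-1/2})$. The same holds
for (\ref{z12}). In (\ref{z21}), the terms $D^aD_aC=L^2C$ and $B_YC=L^2C$
cancel. This is the condition that the plane lies at the critical separation.
Because $\langle v|k^aX_a=0$, we also have
\begin{equation}
D^aCX_a=z|1\rangle\langle v|Z^\dagger k^aX_a=O(L^{-1/2}).
\end{equation}
All other terms of (\ref{z21}) are $O(L^{-1/2})$.

For the diagonal blocks, note that
\begin{equation}
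LC^\dagger C=c|v\rangle\langle v|+O(L^{-1}),\qquad
LCC^\dagger=c|0\rangle\langle0|+O(L^{-1}),
\end{equation}
and that $CC^\dagger$ is supported on the span of $|0\rangle$ and $|1\rangle$.
Since the $D_a$ are scalars, $E_b(D,Y)=0$ and $E_z(D,Y)=-[B_Y,Y]$. Thus
(\ref{b11}) and (\ref{b22}) give (\ref{beam1}) up to $O(L^{-1})$. Finally
$[CC^\dagger,Y]=-c|1\rangle\langle0|+O(L^{-1})$, so (\ref{z11}) and (\ref{z22})
give (\ref{beam2}) up to $O(L^{-1})$. Taking $L$ large proves the lemma.
\end{proof}

One application of Lemma \ref{beam} only moves an error of size $c$ to another
place. The gain comes from using many planes. The amounts removed from the old
block add up, whereas the amounts left on the planes form a direct sum, whose
norm is their maximum.

\begin{proof}[Proof of Theorem \ref{ext}]
Put $\tau=\varepsilon/5$. Apply Lemma \ref{move}, and decompose the resulting
current as in (\ref{beams}). If $J_b=0$ we are done. Otherwise choose an
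integer $m$ so large that
\begin{equation}
c_i/m\le\tau,\qquad 2c_i|k_{i,b}|/m\le\tau\qquad\text{for all }i,b .
\end{equation}
For each $i$ we apply Lemma \ref{beam} $m$ times, with the data
$(k_i,v_i,c_i/m)$ and tolerance $\tau/(rm)$. Each application is made to the
configuration produced by the previous one. This is allowed because an
extension changes the $X_a$ only by a direct sum, so that $v_i$ remains an
exact eigenvector of $k_i^aX_a$.

After these $rm$ steps the current $J_b$ has been cancelled. The error consists
of a direct sum of blocks of norm at most $\tau$, one for each plane, and of
remainders of total norm at most $2\tau$. Hence $\|E_b\|\le3\tau$ and
$\|E_z\|\le3\tau$. The latter gives
$\|E_{d+1}\|,\|E_{d+2}\|\le3\sqrt2\,\tau<\varepsilon$, which proves (iii).
Property (i) holds by construction.

For (ii), the form (\ref{extension}) shows that $Z^\dagger$ vanishes on $\cH_0$
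at every stage. Hence $Zv_i$ is orthogonal to $\cH_0$, and so is $v_i$. The
couplings added by Lemma \ref{beam} therefore vanish on $\cH_0$. The restriction
of the final $Z$ to $\cH_0$ is the map $C$ of Lemma \ref{move}, which vanishes
on $V(A)$ and has norm at most $\tau$.
\end{proof}

\section{Curved Spaces at Finite $N$}
\label{sec:curved}

We now apply Theorem \ref{ext} to covariant derivatives. We first recall the
construction of \cite{HKK}, in a form that needs neither a compact manifold nor
a compact structure group.

\subsection{Covariant Derivatives as Symmetric Operators}

Let $\cP$ be the bundle of orthonormal frames of $\cM$. If $\cM$ has a spin
structure, we may equally use the spin bundle. The vector field $\nabla_{(a)}$
on $\cP$ is defined at a frame $u$ as the horizontal lift of the $a$-th vector
of $u$. For $\xi$ in the Lorentz algebra, let $\widehat\xi$ be the corresponding
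vertical vector field. The structure equations of the Levi-Civita connection
\cite{KN} read
\begin{equation}
[\widehat\xi,\nabla_{(a)}]=\xi^c{}_a\nabla_{(c)},\qquad
[\nabla_{(a)},\nabla_{(b)}]=-\widehat{\Omega_{ab}},
\label{structure}
\end{equation}
where $\Omega_{ab}(u)$ is the curvature endomorphism expressed in the frame $u$.

The fields $\nabla_{(a)}$ and $\widehat\xi$ provide a global frame on $\cP$, and
hence a measure. It is locally the product of the volume of $\cM$ and the Haar
measure. The divergence of a frame field is minus the trace of its structure
functions. This trace vanishes for $\nabla_{(a)}$, because the first bracket in
(\ref{structure}) has no vertical part and the second has no horizontal part.
Therefore the operators
\begin{equation}
A_a=i\nabla_{(a)}
\end{equation}
are symmetric on $C_c^\infty(\cP)\subset L^2(\cP)$ and map this space into
itself.

Applying (\ref{structure}) twice gives the identity of \cite{HKK},
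\begin{equation}
E_b(A)=\Ric_b{}^{c}\,A_c+i\,\widehat{\nabla^a\Omega_{ab}} .
\label{HKKid}
\end{equation}
The first term is horizontal and the second is vertical. By the contracted
Bianchi identity, the second vanishes when $\Ric=0$. Thus
\begin{equation}
E_b(A)=0\ \text{ for all } b\quad\Longleftrightarrow\quad \Ric=0 .
\label{ricci}
\end{equation}

\subsection{Einstein Equation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Ric=0$, and let $V$ be given. Let $V_m$ be the span of all vectors
obtained from $V$ by applying at most $m$ of the operators $A_a$. It is a
finite-dimensional subspace of $C_c^\infty(\cP)$. We take
\begin{equation}
\cH_0=V_4,\qquad \widetilde A_a=\Pi_4A_a|_{V_4},
\end{equation}
where $\Pi_4$ is the orthogonal projection onto $V_4$. The $\widetilde A_a$ are
hermitian matrices. If $m+\ell\le4$, a product of $\ell$ of them acts on $V_m$
exactly as the corresponding product of the $A_a$. By (\ref{ricci}),
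$E_b(\widetilde A)$ vanishes on $V_1$. Hence $V\subset V(\widetilde A)$.

Apply Theorem \ref{ext} to $\widetilde A$, and identify $\cF$ with any subspace of
$C_c^\infty(\cP)$ of the same dimension that is orthogonal to $\cH_0$. The
resulting matrices on $\cH_N=\cH_0\oplus\cF$ satisfy (\ref{agree}) and
(\ref{small}).

Conversely, suppose that such matrices exist for all $V$ and $\varepsilon$.
Given $\psi\in C_c^\infty(\cP)$, let $V$ be spanned by $\psi$, $A_a\psi$ and
$A_aA_b\psi$. Then (\ref{agree}) implies $E_b(X)\psi=E_b(A)\psi$, so that
\begin{equation}
\|E_b(A)\psi\|\le\varepsilon\|\psi\| .
\label{converse}
\end{equation}
Since $\varepsilon$ and $\psi$ are arbitrary, (\ref{ricci}) gives $\Ric=0$.
\end{proof}

If $\Ric\ne0$, some $E_b(A)$ is a nonzero first-order differential operator, and
is therefore unbounded. The argument leading to (\ref{converse}) then shows that
the least possible error diverges as $V$ grows. Thus there are only two cases.
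The infimum of the error is zero for every $V$, or it is unbounded in $V$.

The result can also be stated as a large $N$ limit. Let
$\cD\subset C_c^\infty(\cP)$ be a subspace of countable dimension that is dense
in $L^2(\cP)$ and invariant under the $A_a$. Exhaust $\cD$ by
finite-dimensional spaces $V^{(j)}$, and apply Theorem \ref{main} with
$\varepsilon=1/j$. We regard the matrices $X_I^{(j)}$ as finite-rank operators
on $L^2(\cP)$, and put $A_{d+1}=A_{d+2}=0$. Then $\|E(X^{(j)})\|\to0$, and for
every polynomial $f$ in noncommuting variables and every $\psi\in\cD$,
\begin{equation}
f(X^{(j)})\psi=f(A)\psi\qquad\text{for all large }j .
\label{eventually}
\end{equation}
In particular, the curvature is reproduced exactly through (\ref{structure}).

A diffeomorphism, or a change of the local Lorentz frames, acts as a unitary map
between the spaces $L^2(\cP)$ and intertwines the $\nabla_{(a)}$. It carries the
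matrices of Theorem \ref{main} to unitarily equivalent matrices with the same
properties for the transformed data.

In ten dimensions, Theorem \ref{main} applies to every Ricci-flat metric with
$d\le8$. Examples are K3 surfaces, Calabi--Yau threefolds and fourfolds, and
manifolds with holonomy $G_2$ or $Spin(7)$. In the Lorentzian model it applies
to every four-dimensional vacuum spacetime, such as the Kerr exterior.

The construction used only that the $A_a$ are symmetric operators on an
invariant domain and solve (\ref{eom}). It therefore applies without change to
every other solution of this kind. These include the solutions with a Maxwell
field in \cite{HKK}, as well as smooth Yang--Mills connections on
${\mathbb R}^d$.

\subsection{Exact Solutions and Weaker Limits}

We next ask whether (\ref{small}) can be strengthened or (\ref{agree}) weakened.

One cannot take $\varepsilon=0$. For completeness we recall the argument of
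\cite{Steinacker}. Put $F_{IJ}=[X_I,X_J]$. In Euclidean signature,
\begin{equation}
\sum_{I,J}\tr\big(F_{IJ}^\dagger F_{IJ}\big)=\sum_J\tr\big(X_JE_J(X)\big),
\label{trace}
\end{equation}
so an exact finite solution has $F_{IJ}=0$. In Lorentzian signature, with time
direction $t$, we have
$\tr(X_tE_t)=\sum_{I\neq t}\tr(F_{It}^\dagger F_{It})$. Thus $X_t$ commutes with
all the other matrices, and the Euclidean argument applies to them. By
(\ref{structure}), Theorem \ref{main} can hold with $\varepsilon=0$ for every
$V$ only if $\cM$ is flat.

It is natural to try to replace (\ref{agree}) by convergence of the matrices on
each test function. This turns out to be too weak, but a bound on the
commutators repairs it.

\begin{theorem}\label{weak}
Let $\cM$ and $\cD$ be as above, with no condition on the Ricci tensor.
\begin{itemize}
\item[(a)] There are finite-rank hermitian operators $X_I^{(j)}$ such that
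\begin{equation}
\|E(X^{(j)})\|\to0,\qquad X_I^{(j)}\psi\to A_I\psi\quad(\psi\in\cD).
\label{weaklimit}
\end{equation}
\item[(b)] Such a sequence can be chosen with
$\sup_j\|[X_I^{(j)},X_J^{(j)}]\psi\|<\infty$ for all $I,J$ and all $\psi\in\cD$
if and only if $\Ric=0$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), compress the $A_a$ to $V^{(j)}+\sum_aA_aV^{(j)}$, and apply Theorem
\ref{ext} with $\varepsilon=1/j$. Its properties (i)--(iii) give
(\ref{weaklimit}).

For (b), if $\Ric=0$ we use the sequence in (\ref{eventually}). Conversely,
suppose that (\ref{weaklimit}) holds and that the vectors $F_{IJ}^{(j)}\psi$ are
bounded. For $\varphi,\psi\in\cD$,
\begin{equation}
\langle\varphi,F_{IJ}^{(j)}\psi\rangle
=\langle X_I^{(j)}\varphi,X_J^{(j)}\psi\rangle
-\langle X_J^{(j)}\varphi,X_I^{(j)}\psi\rangle
\longrightarrow\langle\varphi,[A_I,A_J]\psi\rangle .
\end{equation}
Since $\cD$ is dense, $F_{IJ}^{(j)}\psi$ converges weakly to $[A_I,A_J]\psi$.
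Now
\begin{equation}
\langle\varphi,E_b(X^{(j)})\psi\rangle
=\langle X^{(j)I}\varphi,F_{Ib}^{(j)}\psi\rangle
+\langle F_{Ib}^{(j)}\varphi,X^{(j)I}\psi\rangle .
\end{equation}
Each term pairs a strongly convergent sequence with a weakly convergent one.
The right-hand side therefore tends to $\langle\varphi,E_b(A)\psi\rangle$, while
the left-hand side tends to zero. Thus $E_b(A)$ vanishes on $\cD$. Being
symmetric, it vanishes on $C_c^\infty(\cP)$, and (\ref{ricci}) gives $\Ric=0$.
\end{proof}

The reason for (a) is visible in Lemma \ref{move}. The last two matrices are of
order $L^{-1/2}$ on $\cH_0$, but their commutators with the $X_a$ are of order
$L^{1/2}$. They disappear in the limit and still leave a finite source behind.

\section{Discussion}
\label{sec:disc}

We close with the limitations of the result and some remaining questions.

First, the proof needs two spacelike matrices in addition to the $d$ that carry
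the geometry. They vanish on the prescribed states, but they are essential near
the cutoff. We have not treated $d=9$ or $d=10$ in the IIB matrix model, and we
do not know whether the two matrices can be dispensed with in general.

Second, our matrices are very large. Each plane is added at a scale that depends
on all the previous ones, and we have given no useful upper bound on $N$. Some
growth is unavoidable. In Euclidean signature, (\ref{trace}) gives
\begin{equation}
\sum_{I,J}\tr\big(F_{IJ}^\dagger F_{IJ}\big)
\le(d+2)\,N\,\varepsilon\,\max_I\|X_I\| .
\end{equation}
Once $V$ is large enough to detect the curvature, $N\max_I\|X_I\|$ must grow at
least as $1/\varepsilon$. For numerical work the regularizations of
\cite{Hanada,HMT,HST} are far more economical. It would be useful to know the
true cost of (\ref{small}).

Third, \cite{HKK} obtain a cosmological constant by adding a mass term, which
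changes the equation to $E_J+2m^2X_J=0$. For $m^2>0$ in Euclidean signature, the
analogue of Theorem \ref{main} is false. To see this, let $\psi$ be a unit
eigenvector of $X_J$ with eigenvalue $\lambda=\|X_J\|$, changing the sign of
$X_J$ if necessary. Then
\begin{equation}
\langle\psi,E_J\psi\rangle
=2\sum_I\langle X_I\psi,(\lambda-X_J)X_I\psi\rangle\ge0,
\end{equation}
and so $\|E_J+2m^2X_J\|\ge2m^2\|X_J\|$. A small error forces the matrices
themselves to be small, which is incompatible with (\ref{agree}). A negative
cosmological constant thus cannot be realized in this way. For $m^2<0$, round
spheres give exact finite solutions \cite{Hanada}, but the case of a general
Einstein manifold remains open.

Finally, our statements are classical and concern the bosonic equation. The
added blocks do not obey the covariance constraint under the structure group
that is imposed in \cite{HKK}. We also make no claim that these configurations
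are stable, or that they dominate the matrix integral. Theorem \ref{weak} does,
however, bear on any attempt to read gravity from finite matrices. Convergence
of the matrices and smallness of the error do not imply the Einstein equation.
One must also check that the commutators remain bounded on the low-lying states.

\appendix

\section{Proof of Lemma \ref{close}}
\label{app:close}

Let $P\ge\mu^2$, and put $T=[P^{1/2},M]$. Then $P^{1/2}T+TP^{1/2}=[P,M]$, and
hence
\begin{equation}
T=\int_0^\infty e^{-sP^{1/2}}[P,M]\,e^{-sP^{1/2}}\,ds,\qquad
\|T\|\le\frac{\|[P,M]\|}{2\mu}.
\label{sylvester}
\end{equation}
The case $P=Q$ is (\ref{sqrt}).

Choose a smooth function $\chi:{\mathbb R}\to[0,1]$ that equals $1$ on
$(-\infty,1/2]$ and $0$ on $[1,\infty)$. For $n_0\ge2$ and $0\le n\le n_0$, put
\begin{equation}
\chi_n=\chi(n/n_0),\qquad P_n=Q+nM,\qquad Q_n=\chi_nP_n .
\end{equation}
Then $Q_0=Q$, $Q_1=Q+M$ and $Q_{n_0}=0$. On $U_n$ with $n\ge1$, the matrix $B_Y$
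equals
\begin{equation}
B_n=Q_n-Q_{n-1}=(\chi_n-\chi_{n-1})P_n+\chi_{n-1}M .
\label{Bn}
\end{equation}
For $1\le n<n_0$, the block $U_n\to U_{n+1}$ of $[B_Y,Y]$ is
\begin{equation}
B_{n+1}Q_n^{1/2}-Q_n^{1/2}B_n
=(Q_{n+1}-2Q_n+Q_{n-1})Q_n^{1/2}+[B_n,Q_n^{1/2}].
\end{equation}
Keep $Q$ and $M$ fixed. The function $s\mapsto\chi(s/n_0)(Q+sM)$ has second
derivative $O(n_0^{-1})$ on $[0,n_0]$, and $\|Q_n^{1/2}\|=O(n_0^{1/2})$. The
first term is therefore $O(n_0^{-1/2})$ uniformly in $n$, and is at most $\tau$
for large $n_0$. By (\ref{Bn}), the second term equals
$\chi_{n-1}\chi_n^{1/2}[M,P_n^{1/2}]$. Since $P_n\ge\mu^2$ and $[P_n,M]=[Q,M]$,
(\ref{sylvester}) bounds its norm by $\|[Q,M]\|/(2\mu)$. This proves the lemma.

\section{Proof of Lemma \ref{dec}}
\label{app:dec}

Choose an orthonormal basis $|\alpha\rangle$ with
$D_a|\alpha\rangle=y_{\alpha,a}|\alpha\rangle$. The conservation law becomes
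\begin{equation}
(y_\alpha-y_\beta)^b\,\langle\alpha|J_b|\beta\rangle=0 .
\end{equation}
Taking real and imaginary parts, we can write $J_b$ as a finite sum of terms
$w_b\,\sigma$. Here $\sigma$ is one of
\begin{equation}
|\alpha\rangle\langle\beta|+|\beta\rangle\langle\alpha|,\qquad
i|\alpha\rangle\langle\beta|-i|\beta\rangle\langle\alpha|,
\end{equation}
with $\alpha=\beta$ allowed, and $w$ is a real vector that is $\eta$-orthogonal
to $y_\alpha-y_\beta$.

The $\eta$-orthogonal complement of $y_\alpha-y_\beta$ has codimension at most
one. Since $\eta$ is positive on a two-dimensional plane, this complement
contains a spacelike vector. Its spacelike vectors then form a nonempty open
subset, and so they span it. We may therefore assume that $w$ is a real multiple
of a vector $k$ with $k^ak_a=1$ and $k^ay_{\alpha,a}=k^ay_{\beta,a}$.

For such a $k$, every nonzero vector in the span of $|\alpha\rangle$ and
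$|\beta\rangle$ is an eigenvector of $k^aD_a$. Diagonalizing $\sigma$ on this
span expresses $w_b\sigma$ as a real combination of terms
$k_b|v\rangle\langle v|$ of the required kind. A negative coefficient is made
positive by replacing $k$ with $-k$. This gives (\ref{beams}).

\begin{thebibliography}{99}

\bibitem{BFSS}
T.~Banks, W.~Fischler, S.~H.~Shenker and L.~Susskind,
``M theory as a matrix model: A conjecture,''
Phys.\ Rev.\ D {\bf 55} (1997) 5112, hep-th/9610043.

\bibitem{IKKT}
N.~Ishibashi, H.~Kawai, Y.~Kitazawa and A.~Tsuchiya,
``A large-$N$ reduced model as superstring,''
Nucl.\ Phys.\ B {\bf 498} (1997) 467, hep-th/9612115.

\bibitem{HKK}
M.~Hanada, H.~Kawai and Y.~Kimura,
``Describing curved spaces by matrices,''
Prog.\ Theor.\ Phys.\ {\bf 114} (2005) 1295, hep-th/0508211.

\bibitem{FHKK}
K.~Furuta, M.~Hanada, H.~Kawai and Y.~Kimura,
``Field equations of massless fields in the new interpretation of the matrix
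model,'' hep-th/0611093.

\bibitem{Sakai}
K.~Sakai,
``A note on higher spin symmetry in the IIB matrix model with the operator
interpretation,'' arXiv:1905.10067.

\bibitem{HKS}
P.-M.~Ho, H.~Kawai and H.~C.~Steinacker,
``General relativity in IIB matrix model,'' arXiv:2509.06646.

\bibitem{Hanada}
M.~Hanada,
``Regularization of the covariant derivative on curved space by finite
matrices,'' hep-th/0606163.

\bibitem{HMT}
K.~Hattori, Y.~Mizuno and A.~Tsuchiya,
``Regularization of matrices in the covariant derivative interpretation of
matrix models'' (2024).

\bibitem{HST}
K.~Hattori, T.~Seko and A.~Tsuchiya,
``Description of curved spacetimes by finite-size matrices in the type IIB
matrix model,'' arXiv:2606.24577.

\bibitem{Steinacker}
H.~C.~Steinacker,
``Cosmological space-times with resolved Big Bang in Yang--Mills matrix
models,'' arXiv:1709.10480, Appendix A.

\bibitem{NO}
N.~K.~Nielsen and P.~Olesen,
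``An unstable Yang--Mills field mode,''
Nucl.\ Phys.\ B {\bf 144} (1978) 376.

\bibitem{AGMS}
M.~Aganagic, R.~Gopakumar, S.~Minwalla and A.~Strominger,
``Unstable solitons in noncommutative gauge theory,'' hep-th/0009142.

\bibitem{AHH}
H.~Awata, S.~Hirano and Y.~Hyakutake,
``Tachyon condensation and graviton production in matrix theory,''
hep-th/9902158.

\bibitem{AH}
J.~Arnlind and J.~Hoppe,
``The world as quantized minimal surfaces,'' arXiv:1211.1202.

\bibitem{AHK}
J.~Arnlind, J.~Hoppe and M.~Kontsevich,
``Quantum minimal surfaces,'' arXiv:1903.10792.

\bibitem{Burnett}
G.~A.~Burnett,
``The high-frequency limit in general relativity,''
J.\ Math.\ Phys.\ {\bf 30} (1989) 90.

\bibitem{HL}
C.~Huneau and J.~Luk,
``High-frequency backreaction for the Einstein equations under polarized
${\mathbb U}(1)$ symmetry,'' arXiv:1706.09501.

\bibitem{KN}
S.~Kobayashi and K.~Nomizu,
{\it Foundations of Differential Geometry}, Vol.~I, Interscience (1963),
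Chapter III.

\end{thebibliography}

\end{document}
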